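\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}
\newcommand{\M}{{\cal M}}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\cal N}}
\newcommand{\Lap}{{\cal L}}
\newcommand{\Ob}{{\cal O}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\tp}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill $\blacksquare$ \medskip}

\title{\bf Failure of Reflection Positivity for Overlap Fermions in Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overlap fermions realize chiral symmetry exactly on the lattice. Kikukawa and
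Usui proved that free overlap fermions are reflection positive, and left open
whether this survives the coupling to a dynamical gauge field. We show that it
does not.

For every compact connected gauge group, every nontrivial fermion representation
and every continuous gauge action of finite range, positivity fails on all
sufficiently large lattices. This holds at all couplings and quark masses, for
link as well as site reflections. The obstruction is the index of the Dirac
operator.

For $SU(3)$ with the Wilson action, light quarks and Wilson mass parameter at
most one, a violation already occurs among the functions of the gauge field
alone. It does so at every coupling for the site reflection, and at weak
coupling for the link reflection.

Finally, we consider massive quarks and plaquette weights supported close to
the identity, so that the overlap operator is uniformly local. In this case
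no infinite volume limit is reflection positive.
\end{abstract}

\tableofcontents

\section{Introduction}
Reflection positivity is the property of a Euclidean lattice theory from which
a Hilbert space and a transfer matrix are reconstructed. For gauge theories with
Wilson fermions it was established by L\"uscher \cite{Lu77}, Osterwalder and
Seiler \cite{OS78}, and Menotti and Pelissetto \cite{MP87}. Wilson fermions
break chiral symmetry, however. Neuberger's \emph{overlap operator}
\cite{NN95,Ne98} solves the Ginsparg--Wilson relation \cite{GW82}, and therefore
has an exact chiral symmetry \cite{Lu98} and an index theorem \cite{HLN98} at
finite lattice spacing. It couples arbitrarily distant sites, so the positivity
proofs for Wilson fermions do not apply to it.
\vskip.1cm

Whether lattice QCD with overlap quarks is nevertheless unitary has been
asked at least since 2001 \cite{Ki01}. L\"uscher \cite{Lu01} found a positive
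spectral representation of the free propagator. Kikukawa and Usui \cite{KU10}
proved link reflection positivity on finite lattices for free overlap fermions
and for Yukawa models, and left the case of gauge theories open. They observed
that an approach through domain wall fermions breaks down at the Pauli--Villars
fields, and that this does not decide the question.
\vskip.1cm

Some neighboring questions have negative answers. Creutz \cite{Cr04}, building
on Ref.~\cite{GK82}, showed that a plaquette weight which is analytic at the
identity and vanishes on an open set has no positive transfer matrix. This is
a statement about the gauge action and does not apply to Wilson's. Recently,
Lu and Shao \cite{LS26} showed that the free overlap \emph{Weyl} fermion is not
reflection positive, and Ref.~\cite{Cra26} mentions an unpublished result for
interacting Weyl fermions. Here we deal with the vector-like theory, in which
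the free fermions and the pure Wilson gauge theory are both positive. We prove
that the coupled theory is not.
\vskip.1cm

In section~\ref{sec:setup} we recall the model and the two reflections.
Section~\ref{sec:rank} contains two estimates for the spectral projector from
which the overlap operator is built. For the trivial gauge field, its
compression to half of the lattice has almost full rank. For a field with many
instantons, the projector itself has a smaller rank than that.
\vskip.1cm

The main result is obtained in section~\ref{sec:finite}
(theorem~\ref{thm:finite}). Positivity would force certain averaged minors of
the projector on one half of the lattice to be insensitive to the gauge field
deep inside the other half. The rank estimates exclude this, whatever the
coupling.
\vskip.1cm

The observables used there have high degree in the fermion fields. In
section~\ref{sec:glue} we show that, for $SU(N)$ with odd $N$ and light quarks,
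discarding the fermionic observables does not help (theorem~\ref{thm:glue}).
Section~\ref{sec:infinite} shows that, for admissible plaquette weights, the
violation survives the infinite volume limit (theorem~\ref{thm:infinite}). A
free field calculation needed there is given in the appendix.
Section~\ref{sec:concl} lists what remains open.

\section{Overlap fermions and reflection positivity}
\label{sec:setup}

\subsection{The overlap operator}
Let $G$ be a compact connected Lie group and $R$ a nontrivial unitary
representation of dimension $n$. The lattice is
$\Lambda=\Z/2T\times(\Z/L)^3$, with time coordinate $t=x_0$. A gauge field $U$
assigns elements $U(x,y)=U(y,x)^{-1}$ of $G$ to the links, and $dU$ is the
normalized Haar measure. Fermion fields take values in
$\mathbb{C}^4\otimes\mathbb{C}^n$. They are periodic in space and antiperiodic
in time, and form a space of dimension $8nTL^3$. If $M$ is an operator on this
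space and $A$ a set of sites, then $M_A$ denotes the compression of $M$ to the
fields supported in $A$.
\vskip.1cm

With the covariant shifts
$(\tau_\mu\psi)(x)=R(U(x,x+\hat\mu))\,\psi(x+\hat\mu)$, hermitian Dirac
matrices, and $\Pi^\pm_\mu=(1\pm\gamma_\mu)/2$, we set
\begin{equation}
 X=4-\rho-\sum_{\mu=0}^3\big(\Pi^-_\mu\tau_\mu+\Pi^+_\mu\tau_\mu^\dagger\big)\,,
 \qquad H=\gamma_5X\,,\qquad 0<\rho<2\,.
\end{equation}
The operator $H$ is hermitian. Let $P$ be the projector onto its positive
spectral subspace, and $\eps=2P-1$. The \emph{overlap operator} with mass
$0\le m<1$ is
\begin{equation}
 D_m=\frac{1+m}{2}+\frac{1-m}{2}\,\gamma_5\,\eps\,.
\end{equation}
It is real analytic in $U$ wherever $H$ is invertible. The unitary operator
$\gamma_5\eps$ is similar to its adjoint, and hence $0\le\det D_m\le1$.
\vskip.1cm

For $U=1$, fix a spatial momentum $\mathbf p$ and put $z=e^{ip_0}$. The symbol
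$H(z)$ is a traceless Laurent polynomial with exponents $0,\pm1$, and its
square is the scalar
\begin{equation}
 h(z)=1+B^2+\sum_{k=1}^3\sin^2p_k-B\,(z+z^{-1})\,,\qquad
 B=1-\rho+\sum_{k=1}^3(1-\cos p_k)\,.
 \label{h}
\end{equation}
This is positive for real momenta. The symbol of $D_m$ can only be singular at
$p=0$, which antiperiodicity excludes. Hence $P$ is continuous and
$\det D_m>0$ near $U=1$.
\vskip.1cm

Given a gauge invariant weight $w(U)\ge0$ with $w(1)>0$, and $N_f\ge1$ flavors
with masses $m_f$, expectation values are defined by
\begin{equation}
 \la F\ra=\frac1Z\int dU\,w(U)\int d\psi\,d\bar\psi\;
 \exp\Big(\sum_f\bar\psi_fD_{m_f}\psi_f\Big)\,F\,,\qquad \la1\ra=1\,.
\end{equation}
An \emph{observable} $F$ is a gauge invariant polynomial in the Grassmann
generators whose coefficients are continuous functions of $U$. We say that
$w=e^{-\Sg}$ has \emph{range} $r\ge1$ if $\Sg$ is a sum of real, continuous,
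gauge invariant terms, each of which involves at most $r+1$ consecutive time
slices. The Wilson action
\begin{equation}
 \Sg=\beta\sum_p\Big(1-\frac1n\,{\rm Re}\tr R(U_p)\Big)\,,
\end{equation}
where $U_p$ is the holonomy around the plaquette $p$, has range $1$.

\subsection{Link and site reflections}
The \emph{link reflection} is $\theta:t\mapsto1-t$, with positive half
$\Lambda_+=\{1\le t\le T\}$. The \emph{site reflection} is
$\theta:t\mapsto-t$, with $\Lambda_+=\{0\le t\le T\}$. In both cases we set
$(\theta U)(x,y)=U(\theta x,\theta y)$. Following Ref.~\cite{KU10}, $\Theta$
denotes the antilinear involution which reverses products and satisfies
\begin{equation}
 (\Theta f)(U)=\overline{f(\theta U)}\,,\quad
 \Theta\psi(x)=(\bar\psi(\theta x)\gamma_0)^{\rm T}\,,\quad
 \Theta\bar\psi(x)=(\gamma_0\psi(\theta x))^{\rm T}\,.
\end{equation}
Let $\F_+$ be the algebra of observables built from the links and fermion
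fields in $\Lambda_+$. For the site reflection, the fermion fields on the two
fixed slices are shared between the halves, as for Wilson fermions. Then
$\F_+$ involves only $\Pi_0^+\psi$ and $\bar\psi\Pi^-_0$ at $t=0$, and only
$\Pi_0^-\psi$ and $\bar\psi\Pi^+_0$ at $t=T$. For either reflection, the
generators available to $\F_+$ and those available to $\Theta\F_+$ are
complementary.
\vskip.1cm

The theory is \emph{reflection positive} if $\la(\Theta F)F\ra\ge0$ for all
$F\in\F_+$. This implies the Schwarz inequality
\begin{equation}
 |\la(\Theta F')F\ra|^2\le|\la(\Theta F')F'\ra|\;|\la(\Theta F)F\ra|
 \qquad(\forall F,F'\in\F_+)\,.
 \label{schwarz}
\end{equation}
For fermionic observables we will contradict (\ref{schwarz}), so sign
conventions for Grassmann monomials play no role. The positivity theorem of
Ref.~\cite{KU10} concerns $U=1$, the link reflection, and $0<\rho\le1$.

\section{Ranks of the spectral projector}
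\label{sec:rank}
For $r\ge1$ and large $T$ we introduce the slabs
\begin{equation}
 A_-=\{1-T\le t\le-1\}\,,\qquad A_+=\{r+1\le t\le T-r\}\,.
\end{equation}
No link joins them. For both reflections we have $A_+\subset\Lambda_+$ and
$A_-\subset\theta\Lambda_+$.

\subsection{The trivial gauge field}

\begin{lemma}
\label{lem:free}
For $U=1$, the rank $k$ of $P_{A_-}$ satisfies
\begin{equation}
 4nTL^3-8nL^2(L+T)\;\le\;k\;\le\;4n(T-1)L^3\,.
\end{equation}
\end{lemma}
\proof The upper bound is the dimension of the space on which $P_{A_-}$ acts.
The kernel of $P_{A_-}$ consists of the fields $v$ supported in $A_-$ with
$Pv=0$, i.e.\ with $Hv=-|H|v$. We treat each spatial momentum separately.

Suppose that $B\ne0$ and that $v$ is supported in $T-2$ consecutive slices. Its
Fourier transform $v(z)=\sum_tv(t)z^{-t}$ satisfies
$H(z)v(z)=-\sqrt{h(z)}\,v(z)$ at the $2T$ roots of $z^{2T}=-1$. For each
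component $j$, the Laurent polynomial
\begin{equation*}
 \big(H(z)v(z)\big)_j^2-h(z)\,v_j(z)^2
\end{equation*}
therefore has $2T$ distinct nonzero roots. Its exponents lie in an interval of
length $2T-2$, so it vanishes identically. By (\ref{h}), $h$ has a simple pole
at $z=0$ and thus is not the square of a rational function. Hence $v_j=0$.

Since $A_-$ has $T-1$ slices, a momentum with $B\neq0$ contributes at most $4n$
to the dimension of the kernel. There are at most $2L^2$ momenta with $B=0$,
and each contributes at most $4nT$. So the kernel has dimension at most
$4nL^3+8nTL^2$.
\qed

\subsection{Gauge fields with extensive index}
We need two known results about $H$ on a periodic lattice. The first is a bound
due to Neuberger \cite{Ne00} (see also Ref.~\cite{HJL99}), which only uses
unitarity of the $\tau_\mu$. If $\|[\tau_\mu,\tau_\nu]\|\le\eta$ for all
$\mu,\nu$, and $\eta$ is small, then
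\begin{equation}
 |H|\;\ge\;\big(1-6(2+\sqrt2)\,\eta\big)^{1/2}-|1-\rho|\;>\;0\,.
 \label{gap}
\end{equation}
The second is the lattice index theorem, in the form proved by Kubota
\cite{Ku20} (see Ref.~\cite{Ad01} for $SU(N)$). Let the links be the parallel
transports of a hermitian connection on a vector bundle $E$ over the
four-torus. Then, for all sufficiently fine lattices, $H$ is invertible and
$\frac12\tr\eps$ equals the index of the Dirac operator twisted by $E$, up to
a fixed sign convention.
\vskip.1cm

Let $\nu(M)$ denote the number of negative eigenvalues of a hermitian matrix
$M$. It is lower semicontinuous in $M$. Compression to a subspace of
codimension $j$ does not increase it, and lowers it by at most $j$. Note also
that $H_A$ only depends on the links inside $A$, and that
$H_{A\cup A'}=H_A\oplus H_{A'}$ if $A,A'$ are disjoint and no link joins them.

\begin{lemma}
\label{lem:cube}
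There are an integer $l$, depending only on $G,R,\rho$, and a gauge field on
the cube $Q=\{1,\ldots,l-1\}^4$ such that $\nu(H_Q)\ge2nl^4+1$.
\end{lemma}
\proof Choose a circle in $G$ on which $R$ has weights $q_1,\ldots,q_n$, not all
zero. Let $E_0$ be a line bundle with connection over the four-torus whose
first Chern class is $dx_0\wedge dx_1\pm dx_2\wedge dx_3$. The bundle
$\bigoplus_jE_0^{q_j}$ has index $\pm\sum_jq_j^2$. For a suitable choice of the
sign and a large $l_0$, we thus obtain a gauge field on $(\Z/l_0)^4$ to which
(\ref{gap}) applies and for which $\nu(H)\ge2nl_0^4+1$.

Now we lift this field to $(\Z/l)^4$ with $l=jl_0$. By Bloch decomposition, the
lifted operator is a direct sum of $j^4$ operators on $(\Z/l_0)^4$, in which
the $\tau_\mu$ are multiplied by constant phases. By (\ref{gap}), such an
operator is invertible for all values of the phases, so $\nu$ does not depend
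on them. The lifted operator therefore has $\nu\ge2nl^4+j^4$. Compression to
$Q$ lowers this by at most $16nl^3=16nl_0^3j^3$, and it suffices to take
$j>16nl_0^3$.
\qed

\begin{lemma}
\label{lem:rank}
There is an $L_0$, depending only on $G,R,\rho,r$, with the following property.
If $L,T\ge L_0$, there are nonempty, open, gauge invariant sets $\U_\pm$ of
gauge fields on $A_\pm$, with $1\in\U_-$, such that
\begin{equation}
 \rank P(U)<k
\end{equation}
whenever the restrictions of $U$ to $A_\pm$ lie in $\U_\pm$. Here $k$ is as in
lemma~\ref{lem:free}.
\end{lemma}
\proof We define $\U_-$ and $\U_+$, respectively, by the conditions
\begin{equation*}
 \nu(H_{A_-})\ge2nTL^3-4nL^3\,,\qquad
 \nu(H_{A_+})\ge(2n+l^{-4})(L-l)^3(T-2r-l)\,.
\end{equation*}
These sets are open and gauge invariant. For $U=1$, the operator $H_{A_-}$ is
obtained by deleting one slice from the free operator on a lattice with $T$
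slices. The latter has $2nTL^3$ negative eigenvalues, so $1\in\U_-$.

The slab $A_+$ accommodates $\lfloor L/l\rfloor^3\lfloor(T-2r)/l\rfloor$
translates of $Q$, no two of which are joined by a link. Putting the field of
lemma~\ref{lem:cube} on each of them, we obtain an element of $\U_+$.

Finally, under the stated condition on $U$,
\begin{equation*}
 \rank P\le8nTL^3-\nu(H_{A_-})-\nu(H_{A_+})
 \le4nTL^3-l^{-4}\,TL^3+C\,L^2(L+T)
\end{equation*}
with $C$ depending only on $n,l,r$. By lemma~\ref{lem:free} this is smaller
than $k$ as soon as $l^{-4}>(C+8n)(T^{-1}+L^{-1})$.
\qed

\section{Violation of positivity on finite lattices}
\label{sec:finite}
Let $w=e^{-\Sg}$ have range $r$. We write $\Sg=\Sg_1+\Sg_2$, where $\Sg_1$ is
the sum of the terms which involve a link inside $A_+$. Then $\Sg_1\in\F_+$,
and $\Sg_2$ does not depend on the links inside $A_+$. For a matrix $M$, let
$e_k(M)$ denote the $k$-th elementary symmetric function of its eigenvalues.
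If $M\ge0$, then $e_k(M)\geq 0$, with strict inequality if and only if
$\rank M\ge k$.

\begin{lemma}
\label{lem:null}
Assume that the theory is reflection positive, for one of the two reflections.
Let $g$ and $\varphi$ be continuous gauge invariant functions of the links
inside $A_-$ and $A_+$, respectively, and let $\int dU\,\varphi=0$. Then
\begin{equation}
 \int dU\,e^{-\Sg_2}\,g\,\varphi\;e_k(P_{A_-})=0\,.
 \label{null}
\end{equation}
\end{lemma}
\proof Let $\tp$ be the product of all Grassmann generators available to
$\F_+$. At each site it contains as many components of $\psi$ as of $\bar\psi$,
in complete color multiplets, so it is gauge invariant. We set
$F=e^{\Sg_1}\varphi\,\tp\in\F_+$. Since $(\Theta\tp)\tp$ contains every
generator, the fermion action drops out of $\la(\Theta F)F\ra$. Hence
\begin{equation*}
 \la(\Theta F)F\ra={\rm const}\int dU\,e^{-\Sg_2}\,
 \Theta(e^{\Sg_1}\varphi)\;\varphi=0\,,
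\end{equation*}
because $\varphi$ is the only factor which depends on the links inside $A_+$.
By (\ref{schwarz}), we get $\la F''F\ra=0$ for every $F''\in\Theta\F_+$.

Let $\tp'$ be obtained from $\Theta\tp$ by omitting the generators of the first
flavor in $A_-$. For a complex parameter $s$, we put
\begin{equation*}
 M=-\frac{1+m_1}{2}+(1-m_1)\Big(s+\frac12\Big)\gamma_5\,,\qquad
 F''=g\,\tp'\exp\sum_{x\in A_-}\bar\psi_1(x)\,M\,\psi_1(x)\,.
\end{equation*}
Then $F''\in\Theta\F_+$. The product $\tp'\tp$ contains all generators except
the omitted ones. Up to a nonzero constant, the Grassmann integral in
$\la F''F\ra$ therefore yields
\begin{equation*}
 \det\big((D_{m_1})_{A_-}+M\big)=\det\big((1-m_1)\,\gamma_5\,(s+P_{A_-})\big)\,.
\end{equation*}
So $\int dU\,e^{-\Sg_2}g\,\varphi\,\det(s+P_{A_-})=0$ for all $s$, and
(\ref{null}) is one of the coefficients of this polynomial.
\qed

\begin{theorem}
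\label{thm:finite}
Let $G$ be compact and connected, $R$ nontrivial, and $0<\rho<2$. Let the gauge
action have range $r$, and let $L,T\ge L_0(G,R,\rho,r)$. Then, for every
$N_f\ge1$ and all masses $m_f\in[0,1)$, the gauge theory with overlap fermions
is neither link nor site reflection positive.
\end{theorem}
\proof With the sets of lemma~\ref{lem:rank}, choose continuous gauge invariant
functions $g,\varphi_1\ge0$, supported in $\U_-$ and $\U_+$, respectively, with
$g(1)>0$ and $\int dU\,\varphi_1=1$. If the theory were reflection positive,
lemma~\ref{lem:null} with $\varphi=1-\varphi_1$ would give
\begin{equation*}
 \int dU\,e^{-\Sg_2}\,g\;e_k(P_{A_-})
 =\int dU\,e^{-\Sg_2}\,g\,\varphi_1\;e_k(P_{A_-})\,.
\end{equation*}
The integrand on the left is nonnegative, and it is positive near $U=1$ by the
definition of $k$. The integrand on the right vanishes identically, since
$\rank P_{A_-}\le\rank P<k$ wherever $g\varphi_1\neq0$. This is a
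contradiction.
\qed

In particular, the theorem covers QED and QCD with the Wilson action, and the
bound $L_0$ is the same for all $\beta$. This answers the question of
Ref.~\cite{KU10}.
\vskip.2cm

\noindent{\em Remark.} For Wilson fermions, the compression of the Dirac
operator to $A_-$ only depends on the links inside $A_-$. The analogue of
(\ref{null}) is then satisfied automatically, as it must be.
\qed

\section{Observables without fermion fields}
\label{sec:glue}
One might hope that positivity holds at least on the subalgebra of $\F_+$
which consists of functions of the gauge field. This subalgebra only sees the
fermion determinant. The massless determinant vanishes in nontrivial
topological sectors, and the massless operator is thus not analytic in the
links, as stressed by Neuberger \cite{Ne99}. We will show that positivity
would make an average of the determinant analytic. The idea that positivity
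propagates analyticity is that of Refs.~\cite{GK82,Cr04}, where it is applied
to the plaquette weight.

\subsection{Reflection symmetric gauge fields}
On the time slice $t$ we introduce the operator
\begin{equation}
 B_t=1-\rho+\frac12\sum_{j=1}^3(1-\tau_j)^\dagger(1-\tau_j)\,.
\end{equation}
It is strictly positive if $\rho<1$. For $\rho=1$ it is strictly positive
unless the slice carries a nonzero covariantly constant field. The next result
is a one-particle version of the positivity of Wilson fermions.

\begin{lemma}
\label{lem:sym}
Let $\theta U=U$ and $B_t>0$ for all $t$. In the case of the link reflection,
assume that the links between the two halves equal $1$. Then $X$ is invertible
for every boundary condition $\psi_{t+2T}=\zeta\psi_t$ with $|\zeta|=1$,
$\zeta\ne1$.
\end{lemma}
\proof By a reflection symmetric gauge transformation we make all temporal
links trivial. Write $\psi_t=\xi_t+\chi_t$ with $\xi_t=\Pi_0^+\psi_t$ and
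$\chi_t=\Pi_0^-\psi_t$. The operator $B_t$ commutes with $\gamma_0$, whereas
$\frac12\sum_j\gamma_j(\tau_j-\tau_j^\dagger)$ is antihermitian and
anticommutes with $\gamma_0$. Hence $X\psi=0$ takes the form
\begin{equation}
 B_t\,\xi_t+c_t\,\chi_t=\xi_{t-1}\,,\qquad
 -c_t^\dagger\,\xi_t+B_t\,\chi_t=\chi_{t+1}\,,
 \label{rec}
\end{equation}
with $B_{\theta t}=B_t$ and $c_{\theta t}=c_t$. Using the scalar product on a
slice, antilinear in the first argument, we define
\begin{equation*}
 J_t=(\xi_{\theta t-1},\xi_t)+(\chi_{\theta t},\chi_{t+1})\,.
\end{equation*}
Inserting (\ref{rec}) at $t$ and at $\theta t$, we find that $J_t$ and
$J_{t-1}$ are both equal to $(\psi_{\theta t},B_t\psi_t)$. Thus $J_0=J_T$. For
the site and the link reflection, respectively, this reads
\begin{equation*}
 (\psi_0,B_0\psi_0)=\zeta\,(\psi_T,B_T\psi_T)\,,\qquad
 \|\xi_0\|^2+\|\chi_1\|^2=\zeta\,\big(\|\xi_T\|^2+\|\chi_{T+1}\|^2\big)\,.
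\end{equation*}
Since $\zeta$ is not a positive number, both sides vanish. In either case it
follows that $\xi_0=\chi_1=0$. By (\ref{rec}) and invertibility of $B_t$, the
relations $\xi_{t-1}=\chi_t=0$ imply $\xi_t=\chi_{t+1}=0$. Hence $\psi=0$.
\qed

\subsection{Analytic positive kernels}
The following is a variant of a classical property of positive definite
kernels.

\begin{lemma}
\label{lem:kernel}
Let $\M$ be a real analytic manifold. Let $\G\subset\M\times\M$ be an open
symmetric set which contains the diagonal and whose sections
$\G_x=\{y\,|\,(x,y)\in\G\}$ are dense. Let $K$ be a real analytic function on
$\G$ such that the matrix $(K(x_i,x_j))$ is positive semidefinite whenever all
pairs $(x_i,x_j)$ lie in $\G$. Then, for every $x$, the function $K(x,\cdot)$
extends from $\G_x$ to a real analytic function on $\M$.
\end{lemma}
\proof By induction we choose a countable dense set $\M_0$ with
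$\M_0\times\M_0\subset\G$. There are vectors $\Psi(y)$, $y\in\M_0$, in a
Hilbert space with $(\Psi(y),\Psi(y'))=K(y,y')$. Since $K$ is continuous near
the diagonal, $\Psi$ extends continuously to $\M$, and this formula then holds
on all of $\G$.

In a chart centered at a given point, let
$K(y,y')=\sum K_{\alpha\alpha'}\,y^\alpha y'^{\alpha'}$ near the origin. Scalar
products of difference quotients of $\Psi$ are difference quotients of $K$.
Hence the former converge in norm and $\Psi$ is smooth. Its Taylor coefficients
satisfy $\|\Psi_\alpha\|^2=K_{\alpha\alpha}\le C^{|\alpha|+1}$, so its Taylor
series converges near the origin. The squared distance between the sum and
$\Psi(y)$ can be expressed through the series for $K$, and vanishes. So $\Psi$
is analytic, and $(\Psi(x),\Psi(\cdot))$ is the required extension.
\qed

\subsection{The overlap determinant}

\begin{theorem}
\label{thm:glue}
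Let $G=SU(N)$ with odd $N\ge3$, let $R$ be the fundamental representation, and
let $0<\rho\le1$. Consider $N_f\ge1$ massless overlap quarks with the Wilson
gauge action, on a lattice with $L,T\ge L_0(G,R,\rho,1)$. Then there is a gauge
invariant function $f$ of the links in $\Lambda_+$ which violates
$\la(\Theta f)f\ra\ge0$, in each of the following cases: \\
(1) for the site reflection and every $\beta$; \\
(2) for the link reflection and every $\beta\ge\beta_0$, where $\beta_0$
may depend on the lattice. \\
The same $f$ violates positivity for all sufficiently small quark masses.
\end{theorem}
\proof Fix a gauge field $b$ on a time slice which is close to $1$ and has
irreducible holonomy. The only gauge transformations of the slice which fix
$b$ are the constants in the center $\Z_N$. We put $b$ on both boundary slices
of $\Lambda_+$.

Let $\M$ be the set of configurations of the remaining links of $\Lambda_+$ for
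which all $B_t$ are strictly positive. If some $B_t$ is singular, then two
given disjoint plaquettes of that slice both have the eigenvalue $1$. This is
an algebraic condition of codimension at least two. So $\M$ is open, dense and
connected.

For $U',U\in\M$ and $z\in\Z_N$, let $U'\#_zU$ be the following gauge field on
$\Lambda$. We take $U$ on the positive half, $\theta U'$ on the negative half,
and $1$ on the links between the halves, if there are any. Then we multiply
the links from $t=0$ to $t=1$ by $z$. We define
\begin{equation}
 K(U',U)=\sum_{z\in\Z_N}\big(\det D_0(U'\#_zU)\big)^{N_f}\,.
\end{equation}
Let $\G$ be the set of pairs for which $H$ is invertible at $U'\#_zU$ and at
$U\#_zU'$, for all $z$. The factor $z$ amounts to a boundary condition with
$\zeta=-z^{\pm1}$, and $\zeta\ne1$ because $N$ is odd. By lemma~\ref{lem:sym},
$\G$ contains the diagonal. Since $\det H$ is analytic and $\M$ is connected,
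the sections of $\G$ are dense. Moreover, $K$ is analytic on $\G$.

We claim that $K$ satisfies the positivity hypothesis of
lemma~\ref{lem:kernel} if (1) or (2) is false. In both cases we absorb into $f$
the Boltzmann factors of the plaquettes which belong to the positive half only.

Assume first that site reflection positivity holds on functions of the gauge
field, for some $\beta$. Near $(b,b)$, the gauge transformations of the two
boundary slices act freely modulo $\Z_N\times\Z_N$. We choose a local section
$\Sigma$ of this action through $(b,b)$. Let $f_0$ be a continuous function of
the remaining links which is invariant under the residual group, consisting of
$\Z_N\times\Z_N$ and the gauge transformations of the interior slices. Its
product with a bump function on $\Sigma$ extends to a gauge invariant
function. Letting the bump shrink to $(b,b)$, we obtain by dominated
convergence
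\begin{equation*}
 \int dU'\,dU\;\overline{f_0(U')}\,f_0(U)\,
 \big(\det D_0(U'\#_1U)\big)^{N_f}\ge0\,.
\end{equation*}
Now we apply this to the average of an arbitrary continuous function over the
residual group. The average can be moved onto the kernel, which it turns into
$K/N$. So $K$ is positive on all continuous functions. Concentrating them at
finitely many points proves the claim in this case.

Assume next that link reflection positivity holds on functions of the gauge
field, for a sequence $\beta\to\infty$. Let $\Omega$ denote the links between
the halves, and $\beta\,\Sg_c\ge0$ the action of the plaquettes containing
them. The kernel
\begin{equation*}
 K_\beta=\int d\Omega\;e^{-\beta\Sg_c}\,(\det D_0)^{N_f}
\end{equation*}
is a function of the fields on the two halves, and it is gauge invariant in
each of them separately. It is therefore positive on all continuous functions.
At a pair in $\G$, the analytic function $\det H$ is nonzero at $\Omega=1$, and
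thus for almost all $\Omega$. So $K_\beta$ is continuous there, and
$(K_\beta(U_i,U_j))$ is positive semidefinite if all pairs lie in $\G$. Since
all four boundary slices carry the field $b$, the action $\Sg_c$ is the same
for all these pairs. It vanishes precisely on $\Z_N\times\Z_N$ and is invariant
under this group. As $\beta\to\infty$, the normalized measure
$e^{-\beta\Sg_c}d\Omega$ thus tends to the uniform measure on
$\Z_N\times\Z_N$, and the normalized kernel tends to $K/N$. This proves the
claim.

Now we fix $U_0\in\M$ close to $1$. By lemma~\ref{lem:kernel},
$K(U_0,\cdot)$ extends analytically to $\M$. If the restriction of $U$ to $A_+$
lies in $\U_+$, then lemma~\ref{lem:rank} gives $\rank P<4nTL^3$ at
$U_0\#_zU$, for every $z$. The kernel of $P$ then contains a nonzero vector
with $\gamma_5v=v$, and $D_0v=0$. Hence the analytic extension vanishes on an
open set, and thus on all of $\M$. But $K(U_0,U_0)>0$, since all its terms are
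nonnegative and the one with $z=1$ is positive. This contradiction proves (1)
and (2). The last assertion follows because $\la(\Theta f)f\ra$ is continuous
in the masses.
\qed

\section{The infinite volume limit}
\label{sec:infinite}
Locality of the overlap operator, uniformly in the gauge field, is known under
an admissibility condition \cite{HJL99}. Accordingly, we now consider
\begin{equation}
 w(U)=\prod_p\omega(U_p)\,,\qquad
 \omega(g)=0\quad\mbox{unless}\quad\|1-R(g)\|<\eta\,.
 \label{adm}
\end{equation}
Here $\omega$ is a continuous class function with $0\le\omega\le1$,
$\omega(1)>0$ and $\omega(g^{-1})=\omega(g)$. We assume that all masses are
positive. An \emph{infinite volume limit} is a limit of the expectation values
of all local observables, along a sequence of lattices with $L,T\to\infty$.
Reflection positivity of such a limit refers to local observables.
\vskip.2cm

\noindent{\em Example.} Let $\omega$ be the convolution square of a symmetric
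nonnegative class function supported near $1$. Its character coefficients are
nonnegative, so the pure gauge theory is reflection positive by the argument of
Ref.~\cite{OS78}. This is consistent with Ref.~\cite{Cr04}, since such an
$\omega$ is not analytic at $1$. For these weights the violation found below is
due to the fermions.
\qed

We call $U$ \emph{admissible} if $\|1-R(U_p)\|<\eta$ for all $p$. For small
$\eta$, (\ref{gap}) allows us to write $\eps$ as a contour integral of the
resolvent of $H$, at a fixed distance from the spectrum. The resolvent decays
exponentially. As in Ref.~\cite{HJL99}, one obtains
\begin{equation}
 \|\partial_{u_1}\cdots\partial_{u_j}\,\eps(x,y)\|
 \le C\,e^{-\kappa\,{\rm diam}\{x,y,u_1,\ldots,u_j\}}\qquad(0\le j\le4)
 \label{loc}
\end{equation}
for derivatives with respect to links $u_i$ along unit invariant vector fields.
The constants $C$ and $\kappa>0$ are uniform in admissible $U$ and in the
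lattice size. In the following, the values of $C$ and $\kappa$ may change from
line to line.
\vskip.1cm

Let $u$ be the link from $(2,0,0,0)$ to $(2,1,0,0)$, and let $\Lap$ be a
bi-invariant Laplacian on $G$ acting on this link. Let $\omega_u$ be the
product of the weights of the six plaquettes containing $u$.

\begin{lemma}
\label{lem:O}
There are $\eta_0>0$, sites $x,y$ with times $\le-1$, and a spin matrix
$\Gamma$ with the following property. Let $W$ be the parallel transport along a
fixed path from $x$ to $y$ at negative times, and
$\Ob=\tr(\Gamma\gamma_5\,\eps(x,y)\,W)$. If $\eta\le\eta_0$, then
${\rm Re}\,\Lap\Ob\ge1$ for all admissible fields on all large lattices.
\end{lemma}
\proof Consider first $U=1$ on $\Z^4$. Let $\eps''$ be the second derivative of
$\eps$ for a single color, when the link $u$ carries a phase $e^{is}$.
Diagonalizing each generator of $G$ in turn, we see that $\Lap\eps$ is the
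tensor product of $\eps''$ with the Casimir operator of $R$, which has positive
trace. By lemma~\ref{lem:var} in the appendix, we can choose $x,y,\Gamma$ such
that $\Lap\Ob=2$ for this field.

In general, $\Lap\eps$ is a contour integral of products of resolvents and of
derivatives of $H$ with respect to $u$. Because of the gap, the resolvents are
uniformly approximated by polynomials in $H$. Up to an error of at most $1/3$,
$\Lap\Ob$ is therefore given by a fixed continuous function of the matrices
$R(U)$ in a fixed box, for all large lattices and for $\Z^4$. In an axial
gauge on this box these matrices are $1+O(\eta)$. Since $\Lap\Ob$ is gauge
invariant, the assertion follows for small $\eta$.
\qed

\begin{lemma}
\label{lem:entropy}
There is a $\delta>0$, independent of the lattice, such that
$\omega_u\ge\delta$ with probability at least $1/2$.
\end{lemma}
\proof The gauge field has the translation invariant probability density
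$Z^{-1}w\prod_f\det D_{m_f}$. The singular values of $D_m$ lie in $[m,1]$.
Restricting all links to a small neighborhood of $1$, we find
$Z\ge e^{-C|\Lambda|}$. By Jensen's inequality, the logarithm of the density has
nonnegative expectation, and hence
\begin{equation*}
 \sum_p\la-\log\omega(U_p)\ra\le-\log Z\le C\,|\Lambda|\,.
\end{equation*}
All terms are nonnegative, so translation invariance gives
$\la-\log\omega_u\ra\le6C$. Now we apply Markov's inequality.
\qed

\begin{theorem}
\label{thm:infinite}
Let $G$ be compact and connected, $R$ nontrivial, and $0<\rho<2$. Let the
weight be of the form (\ref{adm}) with $\eta\le\eta_0(G,R,\rho)$, and let
$0<m_f<1$. Then no infinite volume limit of the gauge theory with overlap
fermions is link or site reflection positive.
\end{theorem}
\proof Let $\varphi\ge0$ be a smooth gauge invariant function of the links of
the six plaquettes containing $u$. We require that it has compact support in
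$\{\omega_u>0\}$ and equals $1$ on $\{\omega_u\ge\delta\}$. We set
$g=\varphi/\omega_u$ and $f=\Lap\varphi/\omega_u$, extended by zero. Both belong
to $\F_+$. The product of the other plaquette weights does not depend on $u$,
so integration by parts gives
\begin{equation}
 \int dU\,w\,f\,\phi=\int dU\,w\,g\;\Lap\phi
 \label{parts}
\end{equation}
for functions $\phi$ which are smooth in $u$ on the admissible fields. The same
holds for $\Theta f$, $\Theta g$ and the Laplacian $\Lap'$ on the link
$\theta u$. Note that $\Theta f$ and $\Theta g$ do not depend on $u$, and that
$f$ and $g$ do not depend on $\theta u$.

For a large integer $s$, let $Q_s$ be the set of sites of $\Lambda_+$ within
distance $s$ of the origin. Let $\tp_s$ be the product of the generators
available to $\F_+$ which are located in $Q_s$. We put
\begin{equation*}
 E=\Lambda\setminus(Q_s\cup\theta Q_s)\,,\qquad
 \Delta=\prod_f\det(D_{m_f})_E\,,\qquad
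 \N=\frac1Z\int dU\,w\,(\Theta g)\,g\,\Delta\,.
\end{equation*}
The hermitian part of $D_m$ is at least $m$, so
$\|(D_m)_E^{-1}\|\le1/m$. The determinant of $(D_m)_E$ is real, since
$D_m^\dagger=\gamma_5D_m\gamma_5$, and deforming $m$ to $1$ shows that it is
positive.

Up to a constant phase, the Grassmann integral with the insertion
$(\Theta\tp_s)\tp_s$ equals $\Delta$. Suppose that we omit one component of
$\bar\psi_1(x)$ and one of $\psi_1(y)$ from $\Theta\tp_s$. Then $\Delta$ is
multiplied, up to a sign, by the corresponding entry of the Schur complement
\begin{equation*}
 \hat D(x,y)=D(x,y)-\sum_{x',y'\in E}D(x,x')\,D_E^{-1}(x',y')\,D(y',y)\,,
 \qquad D=D_{m_1}\,.
\end{equation*}
Contracting with $\Gamma$ and $W$, we obtain an observable
$\tp_s'\in\Theta\F_+$ for which the insertion $\tp_s'\tp_s$ yields
$\Delta\tr(\Gamma\hat D(x,y)W)$. Now we choose
\begin{equation*}
 F=f\,\tp_s\,,\qquad F'=g\;\Theta\tp_s'\,.
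\end{equation*}
These are local observables which do not depend on the lattice size.

By (\ref{loc}), the derivatives of $(D_{m_f})_E$ of orders $1$ to $4$ with
respect to $u$ and $\theta u$ have trace norm $O(e^{-\kappa s})$. Hence the
corresponding derivatives of $\Delta$ are bounded by $Ce^{-\kappa s}\Delta$.
Likewise, $\hat D(x,y)-D(x,y)$ and its derivatives are $O(e^{-\kappa s})$.
Using (\ref{parts}) and lemma~\ref{lem:O}, we find
\begin{align*}
 |\la(\Theta F)F\ra|
 &=\frac1Z\,\Big|\int dU\,w\,(\Theta g)\,g\;\Lap'\Lap\Delta\Big|
   \le Ce^{-\kappa s}\,\N\,,\\
 |\la(\Theta F')F\ra|
 &=\frac1Z\,\Big|\int dU\,w\,(\Theta g)\,g\;
   \Lap\big(\Delta\tr(\Gamma\hat D(x,y)W)\big)\Big|
   \ge\Big(\frac{1-m_1}{2}-Ce^{-\kappa s}\Big)\,\N\,.
\end{align*}
Furthermore, $|\la(\Theta F')F'\ra|\le C\N$. Indeed, here the Grassmann
integral is $\Delta$ times a bounded combination of $2\times2$ minors of
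$\hat D$, and $\|\hat D\|\le1+1/m_1$. All constants are independent of $s$ and
of the lattice, provided that the lattice is large compared with $s$.

Assume that some infinite volume limit is reflection positive. We fix $s$ so
large that the three estimates contradict (\ref{schwarz}) unless $\N\to0$ along
the defining sequence of lattices. It remains to exclude this possibility. By
Jacobi's identity,
\begin{equation*}
 \frac{\Delta}{\prod_f\det D_{m_f}}
 =\prod_f\det\big(D_{m_f}^{-1}\big)_{\Lambda\setminus E}\,.
\end{equation*}
The hermitian part of $D_m^{-1}$ is at least $m$, so the right side is bounded
below by a constant $c_s>0$ independent of the lattice. Thus
$\N\ge c_s\la(\Theta g)g\ra$. In the limit, (\ref{schwarz}) applied to $g$ and
$1$ gives $\la(\Theta g)g\ra\ge\la g\ra^2$, and $\la g\ra\ge1/2$ by
lemma~\ref{lem:entropy}. Hence $\N$ does not tend to zero.
\qed

\section{Conclusions}
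\label{sec:concl}
The positivity of free overlap fermions does not extend to gauge theories. On
large finite lattices, no coupling, quark mass or continuous finite range gauge
action restores it. The proof rests on two features which go with exact chiral
symmetry: the operator is built from a projector whose rank measures the
topological charge, and the symbol of this projector is not rational.
\vskip.2cm

For QCD with light quarks, the Wilson action and $\rho\le1$, the fermion
determinant alone destroys site reflection positivity at every coupling. No
change of the fermionic variables can repair this.
\vskip.2cm

Some questions are not settled here. Our infinite volume result requires an
admissible weight. For the Wilson action the estimate (\ref{loc}) is not
available, and we have only treated finite lattices. Our observables also reach
up to the reflection plane, so we do not exclude a weaker positivity at some
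distance from it, of the kind studied for improved actions in Ref.~\cite{LW84}.
In particular, nothing proved here contradicts unitarity of the continuum limit.

\appendix
\section{Second variation of the free sign function}
We consider a single color on $\Z^4$. All links are trivial except for the link
$u$ of section~\ref{sec:infinite}, which equals $e^{is}$. Primes on $H$ and
$\eps$ denote derivatives at $s=0$.

\begin{lemma}
\label{lem:var}
There are sites $x,y$ with times $\le-1$ such that $\eps''(x,y)\neq0$.
\end{lemma}
\proof With $G_\sigma=(H-i\sigma)^{-1}$ we have
$\eps=\pi^{-1}\,{\rm p.v.}\!\int_{\mathbb R}G_\sigma\,d\sigma$, and hence
\begin{equation*}
 \eps''=\frac1\pi\int_{\mathbb R}d\sigma\;
 G_\sigma\,\big(2H'G_\sigma H'-H''\big)\,G_\sigma\,.
\end{equation*}
The middle factor is supported on the two endpoints of $u$. Suppose that the
assertion is false. Then it is also false for all spatial translates of $u$. We
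sum over these and pass to the spatial momentum $\mathbf p=(\pi/2,\pi,\pi)$,
for which $B=6-\rho>0$. The middle factor becomes a spin matrix located at
time $2$. As $|\sigma|\to\infty$, it equals
\begin{equation*}
 -\gamma_5\,(\cos p_1-i\gamma_1\sin p_1)+O(|\sigma|^{-1})
 =i\gamma_5\gamma_1+O(|\sigma|^{-1})\,.
\end{equation*}

Next, $G_\sigma=(H+i\sigma)/(h+\sigma^2)$. By (\ref{h}), the kernel of
$(h+\sigma^2)^{-1}$ in time is $a\,\lambda^{|t-t'|}$, where $0<\lambda<1$ and
$a>0$ are given by
\begin{equation*}
 B\,(\lambda+\lambda^{-1})=2+B^2+\sigma^2\,,\qquad
 a^{-1}=B\,(\lambda^{-1}-\lambda)\,.
\end{equation*}
So $\lambda$ is even in $\sigma$, strictly decreasing in $|\sigma|$, and
$O(\sigma^{-2})$. The terms of $H$ which change the time are
$-\gamma_5(\Pi_0^-\tau_0+\Pi_0^+\tau_0^\dagger)$. For $t<t'$ we thus obtain
\begin{equation*}
 G_\sigma(t,t')=a\,\lambda^{t'-t-1}\,Y_-(\sigma)\,,\qquad
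 G_\sigma(t',t)=a\,\lambda^{t'-t-1}\,Y_+(\sigma)\,,
\end{equation*}
where $Y_\pm(\sigma)=-\gamma_5\Pi_0^\pm+O(|\sigma|^{-1})$ do not depend on
$t,t'$. The matrix element of the summed $\eps''$ between the times $-1-j$ and
$-1$ therefore gives
\begin{equation*}
 \int_{\mathbb R}d\sigma\;a^2\,\lambda^{4+j}\,Y(\sigma)=0
 \qquad(j=0,1,2,\ldots)\,,
\end{equation*}
with a continuous matrix function $Y$ which is independent of $j$ and satisfies
\begin{equation*}
 \lim_{|\sigma|\to\infty}Y(\sigma)
 =\gamma_5\Pi_0^-\,(i\gamma_5\gamma_1)\,\gamma_5\Pi_0^+
 =i\,\Pi_0^+\gamma_1\gamma_5\neq0\,.
\end{equation*}
By the Weierstrass approximation theorem in the variable $\lambda$, the
vanishing of all these moments implies $Y(\sigma)+Y(-\sigma)=0$ for all
$\sigma$. This contradicts the last formula.
\qed

\end{document}
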